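\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\tI}{\tilde{\mathrm{I}}}
\newcommand{\ot}{\otimes}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}

\title[$R$-matrices of exceptional superalgebras]
{$R$-matrices of exceptional quantum affine superalgebras from a mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove by hand the formulas of Dahiya and Mukhin for the $R$-matrices of the modules of
dimensions $18$, $41$ and $32$ over the quantum affine superalgebras of types
D$_{2|1;\alpha}$, F$_{3|1}$ and G$_{2|1}$. A symmetry of the module provides a constant
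eigenvector of the $R$-matrix. The three cases then reduce to one calculation with matrices
of size at most three.
\end{abstract}

\maketitle

\section{Introduction}

An intertwiner $\check R(z):V(z)\ot V\to V\ot V(z)$ of modules over a quantum affine algebra
solves the quantum Yang--Baxter equation (QYBE), and it is determined by linear equations
\cite{J86}. For many modules with a multiplicity-free tensor square these equations are
solved by the tensor product graph method, see \cite{DGZ94}. A basic example with
multiplicities is the quantization of $\mathfrak g\oplus\C$.

For Lie algebras, the rational $R$-matrix of $\mathfrak g\oplus\C$ was found in \cite{CP91}
and written in Vogel's parameters in \cite{W03}. Trigonometric versions are given in
\cite{PW09} for orthogonal and symplectic types, in \cite{Z20} for E$_8$, and in \cite{WZ24}
for the exceptional series. Dahiya and Mukhin \cite{DM26} found the trigonometric
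$R$-matrices of the three exceptional superalgebras. They decompose $V\ot V$ and solve the
linear equations by computer, in dimensions $324$, $1681$ and $1024$. We know of no other
proof. The constant $R$-matrix of the $17$-dimensional module of type D$_{2|1;\alpha}$ is
computed in \cite{KMS26}, also by machine.

We prove the three $R$-matrix theorems of \cite{DM26} at once, see Theorem \ref{main}. We
also prove the decompositions of $V\ot V$ which define the projectors in those theorems. The
dimensions of the summands do not enter the formulas, and we do not compute them. From
\cite{DM26} we take only definitions and normalizations. The one substantial outside result
we use is the Drinfeld double construction.

Here is the idea. Let $v\in V$ be the highest vector and let $e$ span the trivial summand.
Reflect the weight diagram of $V$ and flip the tensor factors. This operation commutes with
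$\check R(z)$, which forces $v\ot e-e\ot v$ to be an eigenvector. That one vector gives all
the scalar eigenvalues. The entries of the $3\times3$ and $2\times2$ blocks then depend on a
single cubic polynomial, whose roots are easy to see. Finally, the eigenvalues at $z=0$
separate the summands of $V\ot V$.

The eigenvector $v\ot e-e\ot v$ is visible in the even answers of \cite{CP91} and
\cite{PW09}, and our three-parameter form of the answer is parallel to the one in
\cite{PW09}. Here the eigenvector is obtained first and the answer is deduced from it. The
use of self-adjointness follows \cite{DM25}, and we count singular vectors by the classical
method of leading terms \cite{PRV67}.

Sections \ref{s:alg} and \ref{s:mod} describe the algebras and the modules. Section
\ref{s:R} contains the theorem and the part of the proof common to all types. Section
\ref{s:D} finishes type D$_{2|1;\alpha}$, where $V\ot V$ is not semisimple. Sections
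\ref{s:D} and \ref{s:FG} also convert the answer to the bases of \cite{DM26}.

\section{Quantum affine superalgebras}\label{s:alg}

Our conventions are listed below.
\begin{enumerate}
\item We call the three types D, F, G. Put $n=3$ in type F and $n=4$ in type G. The simple
roots are $\beta_i$, $i\in\I$, where $\I=\{1,2,3,4\}$ in type F and $\I=\{1,2,3\}$
otherwise. The highest root is $\theta$. Put $\beta_0=-\theta$ and $\tI=\I\cup\{0\}$, and
let $p_i$ be the parity of $\beta_i$.

\item The number $q\in\C^\times$ is not a root of unity, and $\log q$ is fixed. Put
\[
c=q-q^{-1},\qquad [m]=(q^m-q^{-m})/c,\qquad \{m\}=q^m+q^{-m},\qquad \tau=\{3\}/\{1\}.
\]

\item In types F and G, the only odd simple root is $\beta_1$. The non-zero scalar products
are
\[
(\beta_1,\beta_2)=-1,\quad(\beta_2,\beta_2)=2,\quad(\beta_2,\beta_3)=1-n,\quad
(\beta_3,\beta_3)=2n-2,
\]
and also $(\beta_3,\beta_4)=-2$, $(\beta_4,\beta_4)=4$ in type F. The coordinates of
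$\theta$ are $(2,3,2,1)$ in type F and $(2,4,2)$ in type G, so $(\theta,\theta)=-2n$. Put
$d_1=-1$ and $d_i=(\beta_i,\beta_i)/2$ for $i\ne1$.

\item In formulas specific to type D, $(i,j,k)$ is any permutation of $(1,2,3)$. All simple
roots are odd, $(\beta_i,\beta_i)=0$ and $(\beta_i,\beta_j)=\alpha_k$, where
$\alpha_1+\alpha_2+\alpha_3=0$. We have $\theta=\beta_1+\beta_2+\beta_3$ and
$d_0=\dots=d_3=1$. Put $q_i=q^{\alpha_i}$. We assume
\begin{equation}\label{gen}
q_i^4\ne1,\qquad q_i^2\ne q_j^2 .
\end{equation}
This is needed for the projectors of \cite{DM26} to exist, see Remark \ref{r:gen}.

\item Modules are finite-dimensional and graded by $\bigoplus_{i\in\I}\mathbb Z\beta_i$. The
parity $|b|$ of a vector is that of its weight. Tensor products of operators obey the sign
rule, and $P$ is the graded flip.
\end{enumerate}

\subsection{Drinfeld--Jimbo realization}
Let $K_\beta$ act on weight $\la$ by $q^{(\beta,\la)}$, and put $K_i=K_{\beta_i}$. The
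algebra $\tilde U$ is generated by the $K_i^{\pm1/2}$ and by $E_i$, $F_i$ of weights
$\beta_i$, $-\beta_i$, $i\in\tI$, with
\begin{equation}\label{rel}
E_iF_j-(-1)^{p_ip_j}F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q^{d_i}-q^{-d_i}} .
\end{equation}
The coproduct is $\Delta(X)=X\ot K_i^{1/2}+K_i^{-1/2}\ot X$ for $X=E_i,F_i$. The quantum
affine superalgebra is the quotient of $\tilde U$ by the Serre relations, which do not
affect the notion of an intertwiner.

Let $U$ be the subalgebra corresponding to $\I$. A vector is \emph{singular} if it is killed
by all $E_i$, $i\in\I$. The module $V(z)$ is obtained from $V$ by replacing $E_0,F_0$ with
$zE_0,z^{-1}F_0$.

\subsection{$R$-matrices}
Let $\mathcal I^+$ and $\mathcal I^-$ be the radicals of the Drinfeld pairing in the free
algebras on the $E_i$ and on the $F_i$, $i\in\tI$. They are spanned by multi-homogeneous
elements of length at least two, and they contain the Serre relations \cite{Y99}. We use the
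double construction in the following form.

\begin{thm}\label{double}
Let $V$ be a $\tilde U$-module.
\begin{enumerate}
\item Let $f\in\mathcal I^-$ be multi-homogeneous of weight $-\beta$, and suppose that all
shorter elements of $\mathcal I^-$ act on $V$ by zero. Then $f$ supercommutes on $V$ with
every $E_i$, and it acts on $V(z)\ot V$ as $f\ot K_\beta^{1/2}+K_\beta^{-1/2}\ot f$. The
same holds for $f\in\mathcal I^+$ of weight $\beta$, with $F_i$ in place of $E_i$.
\item If $\mathcal I^\pm$ act on $V$ by zero, then the universal $R$-matrix gives a
weight-preserving intertwiner $R(z)\in\operatorname{End}(V\ot V)[[z]]$ from $V(z)\ot V$ to
$V\ot V(z)$, which solves the QYBE. We have $R(0)=P\,q^{(\cdot,\cdot)}(1+\Theta)$, where
$\Theta\in U\ot U$ is a sum of tensors whose factors have non-zero weights.\qed
\end{enumerate}
\end{thm}

See \cite[1.2, 3.1.6, 4.1.2]{L93} for the even case. The version for an arbitrary
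bicharacter, with no restriction on parameters, is in \cite[Sections 2.4 and 3]{AY15}. To
apply it, use the generators $K_i^{-1/2}E_i$, $(q^{-d_i}-q^{d_i})F_iK_i^{1/2}\Pi^{p_i}$ and
$\Pi^{p_i}K_i^{\mp1}$, where $\Pi$ is the parity operator. The bicharacter is
$(-1)^{p_ip_j}q^{-(\beta_i,\beta_j)}$.

\section{The modules}\label{s:mod}

We write the module $V=L\oplus\C e$ of \cite{DM26} in a form which displays its symmetry.

\subsection{Quantum algebra of finite type}
The vector $e$ has weight zero and spans a trivial $U$-module. A basis of $L$ consists of a
vector $b$ for each positive root, a vector $\bar b$ of the opposite weight, and vectors
$t_i$, $i\in\I$, of weight zero. The basis vectors of weights $\theta$ and $\beta_i$ are
called $v$ and $y_i$. Define the \emph{mirror} $J$ by
\[
Jb=\bar b,\qquad J\bar b=(-1)^{|b|}b,\qquad J=1\ \text{ on the zero weight space }V_0 .
\]
For $i,j\in\I$ we put
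\[
F_iy_i=t_i,\qquad E_it_j=M_{ij}y_i,\qquad F_iJ=JE_i,\qquad E_iJ=(-1)^{p_i}JF_i .
\]
It remains to give the matrix $M$ and the action on positive root vectors. Actions which are
not listed are zero.

In type D the positive root vectors are $v,x_i,y_i$. We have $M_{ii}=0$,
$M_{ij}=-[\alpha_k]$, and
\[
F_iv=x_i,\qquad F_jx_i=[\alpha_i]y_k,\qquad E_ix_i=-[\alpha_i]v,\qquad E_jy_i=x_k .
\]

In type F they are $v,v_2,\dots,v_{10}$ and $x_1,\dots,x_N$ with $N=8$. In type G they are
$v,v_2,\dots,v_7$ and $x_1,\dots,x_N$ with $N=7$. They form strings of colors $i\in\I$. The
strings of color $1$ are $(v,x_1)$ and $(x_k,v_k)$, $2\le k<N$. On such a string $(b,b')$,
with $b$ of weight $\la$, we have $F_1b=-[(\beta_1,\la)]b'$ and $E_1b'=b$. On a string
$(b_0,\dots,b_m)$ of color $i\ge2$ we have $F_ib_{k-1}=[k]b_k$ and
$E_ib_k=[m+1-k]b_{k-1}$. These strings are as follows.
\[
\begin{array}{c|l|l}
i&\text{type F}&\text{type G}\\ \hline
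2&x_1x_2,\ x_3x_5,\ x_4x_6,\ x_7x_8,\ v_3v_5v_8,\ v_4v_6v_9
 &x_1x_2,\ x_3x_4x_5,\ x_6x_7,\ v_3v_4v_5v_7\\
3&x_2x_3,\ x_6x_7,\ v_2v_3,\ v_6v_7,\ v_8v_{10}&x_2x_3,\ x_5x_6,\ v_2v_3,\ v_5v_6\\
4&x_3x_4,\ x_5x_6,\ v_3v_4,\ v_5v_6,\ v_8v_9&
\end{array}
\]
The vectors $y_i$ are $x_8,v_7,v_9,v_{10}$ in type F and $x_7,v_6,v_7$ in type G. The
respective matrices are
\[
M=\begin{bmatrix}0&1&0&0\\1&[2]&1&0\\0&[2]&\{2\}&1\\0&0&1&\{2\}\end{bmatrix},\qquad
M=\begin{bmatrix}0&1&0\\1&[2]&1\\0&[3]&\{3\}\end{bmatrix}.
\]

\begin{prp}\label{p:L}
These formulas make $L$ an irreducible $U$-module.
\end{prp}
\begin{proof}
Conjugation by $J$ exchanges the relations \eqref{rel} for $(i,j)$ and $(j,i)$. So we test
them only on the $t_k$ and on positive root vectors. On $t_k$ the two terms on the left both
equal $\delta_{ij}(-1)^{p_i}M_{ik}t_i$. On positive root vectors, the case $i=j$ is read off
from the definitions.

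Let $i\ne j$. In type D the only non-zero cases are $E_iF_jx_i=[\alpha_i]x_j=-F_jE_ix_i$ and
$E_jF_iy_i=-[\alpha_k]y_j=-F_iE_jy_i$. In types F and G both terms vanish except at the
middle vertices of a square with sides of colors $i,j$, whose lowest vertex may be the zero
weight space. If $(\beta_i,\beta_j)=0$, opposite sides carry equal coefficients. The other
squares have top vertices $x_3,x_4,x_7,v_6,v_8$ in type F and $x_3,x_4,x_6,v_5$ in type G,
and there the relation compares two products of listed coefficients. For example, $E_2F_1$
and $F_1E_2$ both send $F_2x_3$ to $[n-2][n-1]v_3$.

The determinant of $M$ is $-2[\alpha_1][\alpha_2][\alpha_3]$, $-\tau[3]$ or $-\{3\}$, so it
is non-zero. Hence all singular vectors of $L$ are multiples of $v$, and $v$ generates $L$.
\end{proof}

\subsection{Quantum affine algebra}
Put $E_0=-(-1)^{p_0}J^{-1}F_0J$ and
\[
F_0e=\epsilon v,\qquad F_0\bar v=\eta(h+e).
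\]
In type D we take $\eta=1/2$, $h=-\sum_i\{\alpha_i\}t_i$,
$\epsilon=\sum_i[2\alpha_i]=c^2[\alpha_1][\alpha_2][\alpha_3]$, and
\[
F_0t_i=[\alpha_i]v,\qquad F_0\bar y_i=-x_i,\qquad F_0\bar x_i=-[\alpha_i]y_i .
\]
In types F and G we take $\eta=-[n-1]/\tau$, $\epsilon=-c^2$, $F_0t_1=-v$,
$F_0\bar x_k=x_{N+1-k}$, and, respectively,
\[
\tau\eta h=\{5\}t_1-\tau[3]t_2+[4]t_3-[2]t_4,\qquad
\tau\eta h=\{6\}t_1-\tau[4]t_2+\{2\}[3]t_3 .
\]
The operator $F_0$ kills the other basis vectors. For $i\in\I$ we get
\begin{equation}\label{h}
\begin{array}{lll}
\eta E_ih=-[\alpha_i]y_i,&\quad F_0^2\bar v=0&\quad\text{in type D},\\
\eta E_ih=-\delta_{i1}[n]y_1,&\quad F_0^2\bar v=-\{n\}v&\quad\text{in types F, G}.
\end{array}
\end{equation}

\begin{prp}\label{p:V}
\begin{enumerate}
\item $V$ is a $\tilde U$-module.
\item A non-zero graded subspace stable under all $F_i$, $i\in\tI$, equals $V$. The same
holds for the $E_i$.
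\item $V$ has a non-degenerate symmetric form, with $(v,v)=1$, $e\perp L$ and orthogonal
weight spaces, such that $J^*=J$ and $F_i^*=J^{-1}F_iJ$ for all $i\in\tI$.
\end{enumerate}
\end{prp}
\begin{proof}
(1) By the mirror symmetry it suffices to check \eqref{rel} for $j=0$. Let $i\in\I$. On
$\bar v$ the relation is the first formula in \eqref{h}. In type D it remains to apply it to
$\bar x_j$ and $\bar y_i$, where the two terms are $\pm[\alpha_j]x_k$ and $\pm[\alpha_i]v$.
In types F and G with $i\ge2$, it holds because $x_k\mapsto x_{N+1-k}$ reverses the strings.
For $i=1$ it remains to note that $E_1F_0\bar y_1=v=F_0E_1\bar y_1$.

Let $i=0$. On $v$ the relation is the second formula in \eqref{h}. If $t\in V_0$ and
$F_0t=av$, both terms equal $-(-1)^{p_0}aF_0\bar v$. The other positive root vectors lie in
strings of color $0$ with at most two elements, where the relation is immediate.

(2) The subspace contains a weight vector killed by all $F_i$, $i\in\I$, hence $e$ or
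$\bar v$. The vector $F_0e$ is a non-zero multiple of $v$. So is $F_0^2\bar v$ in types F,
G, and so is $F_0F_3F_2F_0F_1F_0\bar v$ in type D. Thus the subspace contains $v$, $L$ and
$F_0\bar v$. For the $E_i$, apply $J$.

(3) On $L$ take the Shapovalov form, so that $F_i^*=E_i$ for $i\in\I$, and put
$(e,e)=\epsilon/\eta$. The operator $J^{-1}J^*$ commutes with $U$ and is the identity on
$V_0$, so $J^*=J$. In particular $(\bar v,\bar v)=(-1)^{p_0}$.

Both $F_0^*$ and $J^{-1}F_0J$ supercommute with the $F_i$, $i\in\I$, so it suffices to
compare them on $e$ and $v$. Both send $e$ to $(-1)^{p_0}\epsilon\bar v$. On $v$ we need
$\eta(h+e,t)=(v,F_0t)$ for $t\in V_0$. This is clear for $t=e$. For $t=F_iy_i$ it follows
from \eqref{h}, since $(y_i,y_i)=-1$ in type D and $(y_1,y_1)=(x_1,x_1)=1/[n]$ in types
F, G.
\end{proof}

\section{The $R$-matrix}\label{s:R}

Give $V\ot V$ the form $(a\ot b,a'\ot b')=(a,a')(b,b')$. Then $\Delta(F_i)^*=\Delta(E_i)$
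for $i\in\I$. Put
\[
A=F_0\ot K_0^{1/2},\qquad B=K_0^{-1/2}\ot F_0,\qquad \mathcal J=(J\ot J)P .
\]
The operators $A$ and $B$ preserve singular vectors, because $z^{-1}A+B$ does so for every
$z$. An intertwiner $V(z)\ot V\to V\ot V(z)$ is a $U$-linear operator $R$ such that
\begin{equation}\label{int}
R(A+zB)=(zA+B)R,\qquad R(zA^*+B^*)=(A^*+zB^*)R .
\end{equation}

Conjugation $X\mapsto\mathcal J^{-1}X\mathcal J$ sends $A$ to $B^*$, $B$ to $A^*$, and
$\Delta(F_i)$ to $\Delta(E_i)$ for $i\in\I$. The square of $\mathcal J$ is the parity
operator. Directly from the definition,
\begin{equation}\label{mirror}
\mathcal J\ \text{ fixes every }b\ot\bar b\text{ and }\bar b\ot b,
\text{ and it is the flip on }V_0\ot V_0 .
\end{equation}

The answer depends on the following parameters, which satisfy $s_1s_2s_3=\ka^{-2}$.
\[
\begin{array}{c|c|c|c}
\text{type}&\ka&(s_1,s_2,s_3)&\Sigma\\ \hline
\text{D}&1&(q_1^2,\,q_2^2,\,q_3^2)&\{-1,s_1,s_2,s_3\}\\
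\text{F, G}&q^3&(q^{-2n},\,q^{2n-2},\,q^{-4})&\{-1,s_1,s_2\}
\end{array}
\]

\subsection{Singular vectors}
For $\la=\sum_{i\in\I}m_i\beta_i$ put $m=\sum m_i$, $m'=\sum p_im_i$ and
\[
\sigma(\la)=(-1)^{m+m'(m'-1)/2}\,q^{\sum m_i(\beta_i,\beta_i)/2}.
\]
With $z_0=\ka^{-2}$ and $z_i=1$ for $i\in\I$, we have
\begin{equation}\label{sigma}
\sigma(\la+\beta_i)=-z_i(-1)^{p_im'}q^{(\beta_i,\beta_i)/2}\sigma(\la),\qquad i\in\tI .
\end{equation}
For $i=0$ this follows by substituting the coordinates of $\theta$. Let
$C_\la\in V_\la\ot V_\la$ be the tensor dual to the form on $V_\la$, and put
$\omega=\sum_\la\sigma(\la)(1\ot J)C_\la$.

\begin{lem}\label{l:omega}
In $V(\ka^{-2})\ot V$, the vector $\omega$ is killed by $E_i$ and $F_i$ for all $i\in\tI$.
\end{lem}
\begin{proof}
Applying $F_i$ to the first factor of $C_{\la+\beta_i}$ gives the same tensor as applying
$F_i^*$, without a sign, to the second factor of $C_\la$. Also $F_iJ=JF_i^*$. So the
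component of $(F_i\ot K_i^{1/2}+z_iK_i^{-1/2}\ot F_i)\omega$ in $V_\la\ot V$ is a multiple
of
\[
\sigma(\la+\beta_i)q^{-(\beta_i,\la+\beta_i)/2}
+z_i(-1)^{p_im'}\sigma(\la)q^{-(\beta_i,\la)/2},
\]
which is zero by \eqref{sigma}. The claim for $E_i$ follows, since $\mathcal J\omega=\omega$
by \eqref{mirror}.
\end{proof}

Put $u_2=v\ot e$, $u_3=e\ot v$ and $o_2=\epsilon^{-1}e\ot e$. Write $\omega=\eta(o_2-o_1)$
with $o_1\in L\ot L$. Then $o_1$ is singular, and \eqref{sigma} gives
\begin{equation}\label{o1}
\eta\,o_1=(-1)^{p_0}\ka^2q^{-(\theta,\theta)/2}\,v\ot\bar v
+\ka^{-2}q^{(\theta,\theta)/2}\,\bar v\ot v+\cdots .
\end{equation}
Here and below the dots denote terms in which neither factor is $v$. We have
$Ao_1\in V\ot L$, $Bo_1\in L\ot V$ and $(A+\ka^{-2}B)(o_1-o_2)=0$. Hence there is a singular
vector $u_1\in L\ot L$ such that
\begin{equation}\label{AB}
Ao_1=-\ka^{-1}u_1+\ka^{-2}u_3,\qquad Bo_1=\ka u_1+\ka^2u_2,\qquad Ao_2=u_2,\qquad Bo_2=u_3 .
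\end{equation}
By \eqref{o1},
\begin{equation}\label{u1}
u_1=\ka\,v\ot h-\ka^{-1}h\ot v+\cdots .
\end{equation}

The following vectors $w_s$, $s\in\Sigma$, are also singular, as one sees by applying the
$E_i$. In type D,
\[
w_{-1}=v\ot v,\qquad w_{s_i}=v\ot x_i+q_i\,x_i\ot v .
\]
In types F and G,
\begin{gather*}
w_{s_1}=v\ot v,\qquad w_{-1}=v\ot x_1-q^nx_1\ot v,\\
w_{s_2}=v\ot v_2-q^{n-1/2}x_1\ot x_2+q^{n-3/2}x_2\ot x_1+q^{2n-2}v_2\ot v .
\end{gather*}
The label $s$ has the following meaning. Let $v\ot b$ be the first term of $w_s$, with $b$
of weight $\la$. The coefficient of $b\ot v$ in $w_s$ is
$(-1)^{p_0|b|}q^{-(\theta,\la)}s$. Equivalently,
\begin{equation}\label{label}
\big(w_s,B(b\ot e)\big)=s\,\big(w_s,A(e\ot b)\big)\ne0 .
\end{equation}

\begin{lem}\label{l:sing}
The vectors $w_s$ $(s\in\Sigma)$, $u_1,u_2,u_3,o_1,o_2$ form a basis of the space of
singular vectors in $V\ot V$.
\end{lem}
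\begin{proof}
Only $L\ot L$ needs an argument. Let $X\in L\ot L$ be singular of weight $\la$. For
$a\in L$, let $X[a]\in L$ be obtained by pairing the first factor of $X$ with $a$. The
equation $\Delta(E_i)X=0$ reads
\[
X[F_ia]=-(-1)^{p_i|a|}q^{-(\beta_i,\la+\beta_i)/2}E_iX[a].
\]
So for every multi-homogeneous non-commutative polynomial $f$, the vector $X[f(F)v]$ is a
non-zero constant times $f(E)X[v]$. Thus $X$ is determined by its leading term $\ell=X[v]$,
and $f(F)v=0$ implies $f(E)\ell=0$.

In types F and G, this gives $E_i\ell=0$ for $i\ge2$. So $\ell$ is proportional to one of
$v,x_1,v_2,h,\bar y_1,\bar v$. The polynomial
\[
f(F)=\big([n-2]F_2F_1-[n-1]F_1F_2\big)F_3F_2F_1
\]
kills $v$, while $f(E)\bar y_1=[n]x_4$. This excludes $\bar y_1$.

In type D we get $[\alpha_j]E_jE_i\ell=[\alpha_i]E_iE_j\ell$. This fails for $\bar y_i$,
where exactly one side is zero. It fails for $\bar x_k$, where the sides are non-zero
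multiples of $t_j$ and $t_i$. It fails for $y_k$, since $[\alpha_i]^2\ne[\alpha_j]^2$ by
\eqref{gen}. In weight zero it says that $E_i\ell=a[\alpha_i]y_i$ with $a$ independent of
$i$, so $\ell\in\C h$. This leaves $v,x_i,h,\bar v$.

The remaining leading terms are those of $w_s$, $u_1$ and $o_1$.
\end{proof}

\subsection{The answer}
Put $\chi(z)=\ka(1-s_1z)(1-s_2z)(1-s_3z)$ and
\[
\mu=-\frac{\chi(1)}{\ka+\ka^{-1}},\qquad
\zeta=\frac{\chi(-\ka^2)}{\ka^3(\ka+\ka^{-1})},\qquad \nu=\zeta-\ka-\ka^{-1}.
\]
Then
\begin{equation}\label{chi}
\chi(z)=(1-z)(\ka-\nu z+\ka^{-1}z^2)-\mu z(\ka+\ka^{-1}z),
\end{equation}
since both sides have the same leading coefficient and agree at $z=0,1,-\ka^2$. Put also
\begin{gather*}
a_\pm=\zeta-\ka^{\pm1}\pm\ka^{\mp1}\mu,\qquad \gamma=(\ka-\ka^{-1})\zeta,\qquad
\rho=\mu-\gamma+\ka^4-\ka^{-4},\\
\xi=(\ka+\ka^{-1})\zeta+(\ka^2-\ka^{-2})\mu-\ka^2-\ka^{-2},
\end{gather*}
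and define
{\small
\begin{align*}
f_1(z)&=\begin{bmatrix}
-\ka^{-1}+a_+z-a_-z^2+\ka z^3&\mu z(1-z)&\mu z(1-z)\\
\gamma z(1-z)&\mu z(\ka+\ka^{-1}z)&(1-z)(\ka-\nu z+\ka^{-1}z^2)\\
\gamma z(1-z)&(1-z)(\ka-\nu z+\ka^{-1}z^2)&\mu z(\ka+\ka^{-1}z)
\end{bmatrix},\\[4pt]
f_0(z)&=\begin{bmatrix}
\ka^{-2}-\ka^{-1}\zeta z+\xi z^2-\ka\zeta z^3+\ka^2z^4&\mu z(1-z^2)\\
\rho z(1-z^2)&\ka^2-\ka\zeta z+\xi z^2-\ka^{-1}\zeta z^3+\ka^{-2}z^4
\end{bmatrix}.
\end{align*}}
Let $N_s$ be the $U$-module generated by $w_s$.

\begin{thm}\label{main}
\begin{enumerate}
\item In types F and G, the $N_s$ are irreducible and
\[
V\ot V\cong N_{s_1}\oplus N_{-1}\oplus N_{s_2}\oplus3L\oplus2\C .
\]
In type D, the $N_{s_i}$ are irreducible and there is an orthogonal decomposition of
$U$-modules
\[
V\ot V=W\oplus N_{s_1}\oplus N_{s_2}\oplus N_{s_3}\oplus(L\ot e)\oplus(e\ot L)
\oplus\C o_1\oplus\C o_2,
\]
where the singular vectors of $W$ are spanned by $v\ot v$ and $u_1$.

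\item There is an intertwiner $S(z):V(z)\ot V\to V\ot V(z)$, rational in $z$, which acts on
$w_s$, on the basis $(u_1,u_2,u_3)$ and on the basis $(o_1,o_2)$, respectively, by
\[
\frac{z-s}{1-sz},\qquad -\frac{f_1(z)}{\chi(z)},\qquad
-\frac{f_0(z)}{(\ka-\ka^{-1}z)\chi(z)} .
\]

\item In type D, we have $S(z)X=X+(u_1,X)\,u(z)$ for every $X\in W$ of weight $\theta$,
where
\[
u(z)=\frac{\mu(z-1)}{2\epsilon\,\chi(z)}
\Big(\frac{1-\mu z-z^2}{\zeta}\,u_1+z(u_2+u_3)\Big).
\]
\end{enumerate}
These formulas determine $S(z)$. For all but finitely many $z$, there is a unique
intertwiner $\check R(z)$ fixing $v\ot v$. It equals $S(z)$ in type D and
$\frac{1-s_1z}{z-s_1}S(z)$ in types F and G, and it solves the QYBE.
\end{thm}

We prove (2) and then (1) in this section, and (3) in the next.

\subsection{Existence and symmetry}

\begin{prp}\label{p:R}
There is a weight-preserving intertwiner $R=R(z)\in\operatorname{End}(V\ot V)[[z]]$, solving
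the QYBE, such that $R(0)$ preserves $L\ot L$ and is the flip on $V\ot e+e\ot V$. It is
self-adjoint and commutes with $\mathcal J$. Over $\C((z))$, and for all but finitely many
complex $z$, an intertwiner is determined by its value on $v\ot v$.
\end{prp}
\begin{proof}
\emph{Existence.} Suppose that $f\in\mathcal I^\pm$ is a shortest multi-homogeneous element
which acts on $V$ non-trivially. By Theorem \ref{double}(1), Proposition \ref{p:V}(2) and
Schur's lemma, $f$ has weight zero and acts by a scalar $a\neq0$. On $V(z)\ot V$ it then
acts by $a(z^k+1)$ for some integer $k$. By Lemma \ref{l:omega}, $\ka^{-2k}+1=0$. This is
impossible, since $\ka=1$ or $\ka=q^3$. So Theorem \ref{double}(2) applies.

\emph{Uniqueness.} We claim that $v\ot v$ generates $V\ot V$ under $U$, $A+zB$ and
$zA^*+B^*$ for generic $z$. This is a Zariski open condition, so we may take $z=0$. The
operators $\Delta(E_i)$, $i\in\I$, and $B^*$ act on $v\ot V$ as non-zero multiples of
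$1\ot E_i$, $i\in\tI$. By Proposition \ref{p:V}(2) we obtain all of $v\ot V$. Once we have
$a\ot V$ for a weight vector $a$, the operators $\Delta(F_i)$, $i\in\I$, and $A$ give
$F_ia\ot V$ for all $i\in\tI$. The same proposition proves the claim.

\emph{Symmetry.} Both $R^*$ and $\mathcal J^{-1}R\mathcal J$ are $U$-linear, preserve
weights and satisfy \eqref{int}. So they are multiples of $R$. Both operations are
involutive on weight-preserving operators, so the factors are $\pm1$. They equal $1$ because
$R(0)$ fixes $e\ot e$.
\end{proof}

By Proposition \ref{p:L}, some word $\Phi$ in the $F_i$, $i\in\I$, takes $h$ to a non-zero
multiple of $\bar v$. Since $v$ is not in the image of any of these $F_i$, formula
\eqref{u1} shows that
\begin{equation}\label{word}
v\ot\bar v\ \text{ occurs in }\Phi u_1\text{ with a non-zero coefficient.}
\end{equation}
The next lemma is the main step.

\begin{lem}\label{key}
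The vector $u_2-u_3=v\ot e-e\ot v$ is an eigenvector of $R$.
\end{lem}
\begin{proof}
The vector $t=\Phi v\in L$ has weight zero. It is non-zero, because $E_0t=\pm\eta\Phi h$.
Write $R(u_2-u_3)=r_1u_1+r_2u_2+r_3u_3$ and apply $\Phi$:
\[
R(t\ot e-e\ot t)=r_1\Phi u_1+r_2\,t\ot e+r_3\,e\ot t .
\]
By \eqref{mirror}, the $(-1)$-eigenspace of $\mathcal J$ in weight zero is $\Lambda^2V_0$.
It is preserved by $R$, so the right side lies in $\Lambda^2V_0$. Then $r_1=0$ by
\eqref{word}, and hence $r_3=-r_2$.
\end{proof}

The eigenvalue equals $-1$ at $z=0$. Let $S$ be $R$ divided by this eigenvalue. Thus $S$ is
a self-adjoint power series which fixes $u_2-u_3$.

\subsection{Proof of Theorem \ref{main}(2)}
By Lemma \ref{l:sing}, $S$ acts on $w_s$ by a scalar $\la_s$, on $(u_1,u_2,u_3)$ by a matrix
$G$, and on $(o_1,o_2)$ by a matrix $H$. Both bases are orthogonal. Moreover
$(u_2,u_2)=(u_3,u_3)\ne0$ and $(o_2,o_2)\ne0$. Self-adjointness and the fixed vector
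therefore give
\[
G=\begin{bmatrix}G_{11}&G_{12}&G_{12}\\ rG_{12}&G_{22}&G_{22}-1\\
rG_{12}&G_{22}-1&G_{22}\end{bmatrix},\qquad H_{21}=r'H_{12},\qquad r,r'\in\C .
\]

\emph{Step 1: the scalars.} Let $v\ot b$ be the first term of $w_s$. Write $b=fv$, where $f$
is a multiple of a word in the $F_i$, $i\in\I$. Consider the functionals $(w_s,Af\,\cdot)$
and $(w_s,Bf\,\cdot)$ on the span of $u_1,u_2,u_3$. By \eqref{label} and $F_0b=0$, up to a
common non-zero factor they are the rows $(\phi_s,0,1)$ and $(\psi_s,s,0)$, for some
$\phi_s,\psi_s\in\C$. Pairing the first equation in \eqref{int} with $w_s$ gives
\begin{equation}\label{rows}
(\phi_sz+\psi_s,\ s,\ z)\,G=\la_s\,(\phi_s+\psi_sz,\ sz,\ 1).
\end{equation}
Evaluate this on $u_2-u_3$. We get $s-z=\la_s(sz-1)$, which is the formula for $\la_s$.

\emph{Step 2: the last two columns of $G$.} By \eqref{int} and \eqref{AB},
\begin{equation}\label{GH}
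GY=Y'H,\qquad
Y=\begin{bmatrix}\ka z-\ka^{-1}&0\\ \ka^2z&1\\ \ka^{-2}&z\end{bmatrix},\qquad
Y'=\begin{bmatrix}\ka-\ka^{-1}z&0\\ \ka^2&z\\ \ka^{-2}z&1\end{bmatrix}.
\end{equation}
The left kernel of $Y'$ is spanned by $(\ka+\ka^{-1}z,-1,z)$, and that of $Y$ by
$(\ka z+\ka^{-1},-z,1)$. So $G$ takes the first row to a multiple of the second. The two
rows agree on $u_2-u_3$, hence
\begin{equation}\label{row0}
(\ka+\ka^{-1}z,\ -1,\ z)\,G=(\ka z+\ka^{-1},\ -z,\ 1).
\end{equation}
The second entry says that $G_{12}=(1-z)g$ and $G_{22}=(\ka+\ka^{-1}z)g$ for a series $g$.
For $s\in\Sigma\setminus\{-1\}$, the second entry of \eqref{rows} now becomes
\begin{equation}\label{cubic}
\frac zg=\frac{(1-sz)\,Q_s(z)}{1-s^2},\qquad
Q_s(z)=(1-z)(\phi_sz+\psi_s)+(s+z)(\ka+\ka^{-1}z).
\end{equation}
Thus $z/g$ is a polynomial of degree at most three. It is divisible by $1-sz$ for each such
$s$, and its value at $z=1$ is $\ka+\ka^{-1}$.

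In type D this gives three distinct factors, so $z/g$ is proportional to $\chi$. In types F
and G it gives two. For the third, use $w_{s_1}=v\ot v$. Here \eqref{u1} gives
$\psi_{s_1}=-\ka^2s_1\phi_{s_1}$. By \eqref{cubic}, the coefficient of $z^3$ in $z/g$ is
then $-\ka^{-2}=-s_1s_2s_3$ times the constant term. So the third factor is $1-s_3z$. In all
types, the value at $z=1$ now gives
\[
g=-\mu z/\chi(z).
\]
By \eqref{chi}, the last two columns of $-\chi G$ are those of $f_1$.

\emph{Step 3: the first column of $G$.} The first entries of \eqref{row0} and of
\eqref{rows} for $s=s_1$ form a linear system for $G_{11}$ and $G_{21}$. Its determinant is
$Q_{s_1}$, and its right side has denominator $1-s_1z$. By Cramer's rule and \eqref{cubic},
$T=-\chi G_{11}$ is a polynomial. The first entry of \eqref{row0} reads
\[
(\ka+\ka^{-1}z)\,T=-(\ka z+\ka^{-1})\chi+r\mu\,z(1-z)^2 .
\]
Setting $z=-\ka^2$ gives $r\mu=\gamma$. Comparing the coefficients of $1,z,z^3,z^4$ by means
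of \eqref{chi} gives $T=-\ka^{-1}+a_+z-a_-z^2+\ka z^3$. Hence $G=-f_1/\chi$.

\emph{Step 4: the matrix $H$.} Put $Z=-(\ka-\ka^{-1}z)\chi H$. The first and third rows of
\eqref{GH} give
\begin{align*}
Z_{11}&=(\ka z-\ka^{-1})T+(\ka^2z+\ka^{-2})\mu z(1-z),& Z_{12}&=\mu z(1-z^2),\\
Z_{22}&=(\ka-\ka^{-1}z)\chi+\mu z(1+z)(\ka^2-\ka^{-2}z),& Z_{21}&=\rho z+O(z^2).
\end{align*}
The left column of formulas expands to the diagonal of $f_0$. Since $Z_{21}$ is a constant
multiple of $Z_{12}$, it equals $\rho z(1-z^2)$. Hence $Z=f_0$.

Rationality of $S$ will follow from parts (1) and (3), which show that the vectors in the
theorem generate $V\ot V$ over $U$.\qed

\subsection{Proof of Theorem \ref{main}(1)}
The operator $S(0)$ is self-adjoint and $U$-linear on $L\ot L$. Its generalized eigenspaces
are therefore orthogonal submodules, and the form is non-degenerate on each. Each of them
contains a singular vector. By part (2), the eigenvalues on $w_s$, $u_1$, $o_1$ are $-s$,
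$\ka^{-2}$, $-\ka^{-4}$.

In types F and G these five numbers are distinct. In type D, by \eqref{gen}, the only
coincidence is the eigenvalue $1$ on $v\ot v$ and $u_1$. Let $W$ be the corresponding
generalized eigenspace.

Every other generalized eigenspace has a single line $\C X$ of singular vectors, by Lemma
\ref{l:sing}. A weight space of maximal weight consists of singular vectors, so it equals
$\C X$. Hence $(X,X)\ne0$. A proper non-zero submodule and its orthogonal complement would
both contain $X$, which is impossible. So the eigenspace is irreducible.\qed

\section{Type D$_{2|1;\alpha}$}\label{s:D}

\subsection{Proof of Theorem \ref{main}(3)}
Choose $X_0\in W$ of weight $\theta$ with $(u_1,X_0)=1$. The orthogonal complement of
$\sum_{i\in\I}F_iW$ in $W$ is spanned by $v\ot v$ and $u_1$. So $v\ot v$ and $X_0$ generate
$W$ under the $F_i$. The submodule generated by $v\ot v$ contains all $E_iX_0$ and all
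vectors of $W$ of weight $\theta$ orthogonal to $u_1$. It is killed by $S-1$. Therefore
$u=(S-1)X_0$ is singular, and $(S-1)X=(u_1,X)u$ for all $X\in W$ of weight $\theta$.

To find $u$, apply the second equation in \eqref{int} to $v\ot v$. With
$X=z\,h\ot v-v\ot h$, this gives
\[
(S-1)(X+zu_3-u_2)=(1-z)(h\ot v+v\ot h+u_2+u_3).
\]
We have $\eta(h,h)=(v,F_0h)=-\epsilon$, so $(u_1,X)=2\epsilon(1+z)$. Project along
$\bigoplus N_{s_i}$, and let $P_W$ be the projector onto $W$. We obtain
\[
2\epsilon(1+z)\,u=(1-z)\big(G_{12}u_1+G_{22}(u_2+u_3)+P_W(h\ot v+v\ot h)\big).
\]
Thus $P_W(h\ot v+v\ot h)$ is singular, and it equals $au_1$ for some $a\in\C$. Hence
\[
u=\frac{1-z}{2\epsilon}\Big(\frac{(1-z)g+a}{1+z}\,u_1+g\,(u_2+u_3)\Big).
\]

In particular $S$ is rational. By \eqref{gen}, all its coefficients on the generators are
regular at $z=-1$, except possibly the coefficient of $u_1$ in $u$. Suppose that this one
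has a pole. The residue of $S$ is then an intertwiner at $z=-1$ with image
$Uu_1\subset L\ot L$. This image must be stable under $B-A$. But $v\ot e$ occurs in
$(B-A)\Phi u_1$ by \eqref{word}, a contradiction.

Therefore $a=-2g(-1)=-\mu/\zeta$. By \eqref{chi},
$\chi+\zeta z(1-z)=(1+z)(1-\mu z-z^2)$, and the formula for $u$ follows. The last assertions
of Theorem \ref{main}, in all types, follow from Proposition \ref{p:R}.\qed

\subsection{The formula in terms of projectors}
The formulas of \cite{DM26} use the scaling $\alpha_1=1$, which we now adopt. Their basis
vectors $v_1,v_{1+i},v_{8-i},v_{7+i},v_{18}$ are our $v,x_i,y_i,t_i,e$. Their vectors of
negative weight are our $\bar v,-\bar x_i,-\bar y_i$. Comparing leading terms, their
singular vectors of weights $\theta$ and $0$ are
\[
u_{5a}=-u_1,\quad u_{5b}=u_2,\quad u_{5c}=u_3,\qquad
u_{6a}=c^{-2}\epsilon\,o_1,\quad u_{6b}=\epsilon\,o_2 .
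\]
Write $d(z)=\chi(z)$. Then $2\mu=-d(1)=c\epsilon$, $2\zeta=d(-1)$, $\gamma=0$ and
$\rho=\mu$. Also $(f_1)_{11}=-d(z)$, and both diagonal entries of $f_0$ equal
$(1-z)^2(1-\nu z+z^2)$.

The module $Uu_1$ has one line of singular vectors, so it is a copy of $L$. The adjoint of
its embedding is a homomorphism $V\ot V\to L$, equal to $X\mapsto(u_1,X)v$ in weight
$\theta$. The maps $P_{0\to a},P_{0\to b},P_{0\to c}$ of \cite{DM26} are its composites with
the three embeddings of $L$, scaled to send a certain vector $u_0$ to
$u_{5a},u_{5b},u_{5c}$. That vector is
\begin{align*}
u_0={}&c\big(q_1v\ot t_1+q_1^{-1}t_1\ot v+q_2v\ot t_2+q_2^{-1}t_2\ot v
+q_3^{-1}v\ot t_3+q_3t_3\ot v\big)\\
&-c\big(q_1^{1/2}x_1\ot y_1+q_1^{-1/2}y_1\ot x_1\big)
-\tfrac{\{\alpha_2\}}{[\alpha_2/2]}(x_2\ot y_2-y_2\ot x_2)\\
&+\tfrac{\{\alpha_2\}}{[\alpha_3]}\big(q_3^{-1/2}x_3\ot y_3-q_3^{1/2}y_3\ot x_3\big)
-\tfrac{\{\alpha_2-\alpha_1\}}{[\alpha_3]}\big(q_3^{1/2}x_3\ot y_3-q_3^{-1/2}y_3\ot x_3\big).
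\end{align*}
From \eqref{AB} we have
$u_1=v\ot h-h\ot v+2\sum_i(q_i^{1/2}x_i\ot y_i-q_i^{-1/2}y_i\ot x_i)$. Since
$(h,t_i)=2[\alpha_i]$ and $(x_i,x_i)(y_i,y_i)=[\alpha_i]$, we get
\[
\tfrac12(u_1,u_0)=c^2[\alpha_2]^2-c^2[\alpha_3]^2-\{\alpha_2\}^2
-\{\alpha_2-\alpha_1\}\{\alpha_3\}=-d(-1).
\]

Let $P_{b\to a}$ and $P_{c\to a}$ send $u_{5b}$ and $u_{5c}$ to $u_{5a}$ and vanish on the
other summands. Let $P_s$ be the projector onto $N_s$. Put
\[
\pi_1=d(1)z(z+1),\qquad \pi_2=(z-1)\big(2z^2-(d(-1)-4)z+2\big).
\]
Theorem \ref{main} becomes
\begin{align*}
\check R(z)={}&P_W-\sum_{i=1}^3q_i^2\frac{1-q_i^{-2}z}{1-q_i^2z}P_{s_i}
-\frac{c(z-1)(2z^2-d(1)z-2)}{2d(z)}P_{0\to a}\\
&-\frac{c\,d(-1)z(z-1)}{2d(z)}(P_{0\to b}+P_{0\to c})
+\frac{d(1)z(z-1)}{2d(z)}(P_{b\to a}+P_{c\to a})\\
&+\frac1{2d(z)}\begin{bmatrix}\pi_1&\pi_2\\ \pi_2&\pi_1\end{bmatrix}\ot P_L
+\frac1{2d(z)}\begin{bmatrix}\pi_2&c^2\pi_1\\ c^{-2}\pi_1&\pi_2\end{bmatrix}\ot P_\C ,
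\end{align*}
where the matrices are written in the bases $(u_{5b},u_{5c})$ and $(u_{6a},u_{6b})$. This is
the formula of \cite[Section 5]{DM26}.

\begin{rmk}\label{r:gen}
Condition \eqref{gen} is not stated in \cite{DM26}, but the decomposition used there
requires it. If $q_i^2=1$, then $x_i$ is singular and $L$ is reducible. If $q_i^2=-1$, then
$w_{s_i}$ is proportional to $F_i(v\ot v)$. If $q_i^2=q_j^2$, then $F_jw_{s_i}$ is a
non-zero singular vector and $N_{s_i}$ is reducible.
\end{rmk}

\section{Types F$_{3|1}$ and G$_{2|1}$}\label{s:FG}

The basis of \cite{DM26} begins with our $v,v_2,\dots$, continues with the $x_k$ and the
$t_i$, and ends with the barred vectors and $e$. The modules $N_{s_1},N_{-1},N_{s_2}$ have
highest weights $(2n,0,0)$, $(2n,1,0)$, $(2n-1,0,1)$, with one more zero in type F. Theorem
\ref{main} becomes
\begin{align*}
\check R(z)={}&P_{s_1}-q^{2n}\frac{1-q^{-2n}z}{1-q^{2n}z}P_{-1}
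+q^{4n-2}\frac{(1-q^{2-2n}z)(1-q^{-2n}z)}{(1-q^{2n-2}z)(1-q^{2n}z)}P_{s_2}\\
&+\frac{q^{2n-3}f_1(z)}{D(z)}\ot P_L+\frac{q^{2n-6}f_0(z)}{(1-q^{-6}z)D(z)}\ot P_\C ,
\end{align*}
where $D(z)=(1-q^{-4}z)(1-q^{2n-2}z)(1-q^{2n}z)$. The constants are determined by
\[
\mu=\frac{c^3[n][n-1]}{\tau},\qquad \zeta=\frac{\{n+2\}\{n-3\}}{\tau}.
\]
Substitution gives the following values, and $a_-$ is obtained from $a_+$ by
$q\mapsto q^{-1}$.
{\small
\[
\begin{array}{c|c|c}
&\text{type F}&\text{type G}\\ \hline
\tau\nu&\{5\}+\{3\}-\{1\}&\{7\}+\{3\}-\{1\}\\
\tau a_+&[3](q^3+q-4q^{-1}+2q^{-3}+2q^{-5}-q^{-7})&[3](q^5-q+2q^{-7}-q^{-9})\\
\tau\gamma&2c[3]\{5\}&c[2][3]\{6\}\\
\xi&\{10\}-\{6\}+\{2\}+4&\{12\}-\{6\}+2\{2\}+2\\
\tau\rho&c^3\{2\}\{4\}[3][4]&c^3[4][9]
\end{array}
\]}

By \eqref{o1} and \eqref{u1}, the singular vectors of \cite{DM26} are
\[
u_{4a}=k\,u_1,\quad u_{4b}=u_2,\quad u_{4c}=u_3,\qquad
u_{5a}=-[n-1]\,o_1,\quad u_{5b}=-c^2o_2,
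\]
where $k=-[2]$ in type F and $k=[3]/\{2\}$ in type G. In these bases, the off-diagonal
constants $\mu,\gamma$ in the first row and column of $f_1$ become $\mu/k$ and $k\gamma$.
The off-diagonal constants $\mu,\rho$ of $f_0$ become $c^2\mu/[n-1]$ and $[n-1]\rho/c^2$.
The result is the formulas of \cite[Sections 6 and 7]{DM26}, where our $c$, $\tau$, $\{m\}$
are written as $[2]^{\mathrm i}$, $[3]^{\mathrm i}$, $[2]_m$.

\end{document}
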